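\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bH}{\mathbf H}
\newcommand{\bT}{\mathbf T}
\newcommand{\bB}{\mathbf B}
\newcommand{\bU}{\mathbf U}
\newcommand{\tG}{\widetilde G}
\newcommand{\tT}{\widetilde T}
\newcommand{\Wex}{W_{\mathrm{ex}}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
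\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Equivariant $K$-theory of based loop groups]{The product structure of the equivariant $K$-theory of the based loop group of a compact Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{equivariant $K$-theory, based loop group, divided differences, universal centralizer}
\subjclass[2020]{Primary: 55N15; Secondary: 22E67, 19L47}

\begin{abstract}
Let a compact connected Lie group $G$ act on its based loop group $\Omega G$ by conjugation. For $G=SU(2)$, Harada, Jeffrey and Selick identified $K_G^*(\Omega G)$ with an inverse limit of rings of symmetric polynomials. We compute this $R(G)$-algebra for every $G$, with integer coefficients. It consists of the sequences of symmetric classes on products of flag manifolds which satisfy two explicit linear conditions. We also present the dual Hopf algebra by generators and quadratic relations, uniformly in $G$. For semisimple $G$ we identify it, over $\Z$, with the coordinate ring of a twisted universal centralizer. A description by symmetric classes with no further conditions exists for $SU(n)$, and we show that it cannot exist for the other simple types.
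\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The based loop group $\Omega G$ of a compact connected Lie group $G$ carries an action of $G$ by pointwise conjugation. For $G=SU(2)$, Harada, Jeffrey and Selick \cite{HJS} proved that
\begin{equation}\label{eq:HJS}
K_G(\Omega G)\cong\varprojlim_r K_G\bigl((\PP^1)^{2r}\bigr)^{\fS_{2r}},
\end{equation}
where the symmetric group $\fS_{2r}$ permutes the factors. Their model was the divided polynomial algebra $H^*(\Omega SU(2))$. That algebra is a limit of rings of symmetric polynomials, and it is also the Hopf dual of $\Z[x]$, the coordinate ring of the additive group. We extend both descriptions to $K_G(\Omega G)$ for every compact connected $G$, without inverting any prime.

Let us recall what is known beyond $SU(2)$. Non-equivariantly, Clarke \cite{Cl} used Bott's generating varieties \cite{Bo} to compute the Hopf algebra $K_*(\Omega G)$ for $SU(n)$, $Spin(n)$ and $G_2$, and Kozima \cite{Ko} treated $Sp(n)$. Kostant and Kumar \cite{KK} and Lam, Schilling and Shimozono \cite{LSS} describe the torus-equivariant theory through Schubert bases and localization. Symmetric function models of the dual ring are known in type $A$ \cite{ISY} and in types $B$ and $D$ \cite{BIS}. With complex coefficients, Bezrukavnikov, Finkelberg and Mirkovi\'c \cite{BFM} related the dual ring to a universal centralizer; see Finkelberg and Tsymbaliuk \cite[\S3]{FT} for the role of diagram automorphisms when $G$ is not simply laced. Devalapurkar \cite{De} treats simply laced groups with coefficients in algebraically closed fields. The analogue in ordinary homology, with $2$ or $3$ inverted if $G$ is not simply laced, is due to Yun and Zhu \cite{YZ}. L\"owit \cite{Lo} has recently described the equivariant $K$-theory ring with complex coefficients, including loop rotation, and announces integral results in work in progress with Hausel. We do not consider loop rotation here.

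To state our result, call a root \emph{long} if it is long in its simple factor, all roots of a simply laced factor being long. Call a cocharacter $\nu$ of the maximal torus $T$ \emph{minuscule} if $|\langle\alpha,\nu\rangle|\le1$ for all roots $\alpha$. Let $Y\subset\Omega G$ consist of the conjugates of the coroots $\alpha^\vee$ of the long roots, and let $M\subset\Omega G$ consist of the conjugates of the minuscule cocharacters. Both are disjoint unions of flag manifolds. The space $Y$ has one component for each simple factor, and $M$ has one for each element of $\pi_1G$. Let $\cL$ be the $G$-line bundle on $Y$ with weight $\alpha$ at $\alpha^\vee$, and put $x_\alpha=e^\alpha-1$. A class $f\in K_G(M\times Y^k)$ is determined by its restrictions $f(\nu;\gamma)\in R(T)$ to the $T$-fixed points, where $\nu$ is minuscule and $\gamma$ is a $k$-tuple of long roots.

\begin{theorem}\label{thm:main}
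Let $G$ be a compact connected Lie group. Then $K_G^1(\Omega G)=0$, and $K_G(\Omega G)$ is isomorphic to the $R(G)$-algebra of sequences
\[
(f_k)\in\prod_{k\ge0}K_G(M\times Y^k)^{\fS_k}
\]
which satisfy the following conditions for all $k,\nu,\gamma$ and all long roots $\alpha,\beta$. If $\langle\alpha,\beta^\vee\rangle<0$, then
\begin{multline}\label{eq:cond1}
x_\alpha x_\beta f_{k+2}(\nu;\alpha,\beta,\gamma)\\
=x_{\alpha+\beta}f_{k+1}(\nu;\alpha+\beta,\gamma)-x_\alpha f_{k+1}(\nu;\alpha,\gamma)-x_\beta f_{k+1}(\nu;\beta,\gamma),
\end{multline}
where the first term on the right is omitted when $\alpha+\beta=0$. If $\langle\alpha,\nu\rangle=-1$, then
\begin{equation}\label{eq:cond2}
x_\alpha f_{k+1}(\nu;\alpha,\gamma)=f_k(\nu+\alpha^\vee;\gamma)-f_k(\nu;\gamma).
\end{equation}
The product is
\begin{equation}\label{eq:product}
(fg)_k=\sum_{I\cup J=\{1,\dots,k\}}p_I^*(f_{|I|})\,p_J^*(g_{|J|})\prod_{i\in I\cap J}(\cL_i-1).
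\end{equation}
Here $p_I$ is the projection to $M\times Y^I$, and $\cL_i$ is the pullback of $\cL$ from the $i$th copy of $Y$.
\end{theorem}

If $G$ is simply connected, then $M$ is a point and \eqref{eq:cond2} is vacuous. To compare with \eqref{eq:HJS}, let $F$ be the Thom space of $\cL$; for $SU(2)$ this is the space $F_2$ of \cite{HJS}. By the Thom isomorphism, the algebra of all sequences with the product \eqref{eq:product} is $\varprojlim_rK_G(M\times F^r)^{\fS_r}$. The theorem thus gives equations for $K_G(\Omega G)$ inside an inverse limit of symmetric subalgebras.

For the dual description, choose a finite connected cover $\tG\to G$ with torsion-free fundamental group. One may take $\tG=G$ if $\pi_1G$ is torsion-free. Then $K_{\tG}(\Omega G)$ is the $R(\tG)$-linear dual of the Pontryagin ring $A=K_0^{\tG}(\Omega G)$.

\begin{theorem}\label{thm:dual}
Let $G$ be a compact connected Lie group.
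\begin{enumerate}
\item The Hopf algebra $A$ has the presentation in Theorem~\ref{thm:pres}, whose relations have degree at most two. For simply connected $G$ there are as many generators as long roots, and the relations are the components of
\[
(\Delta_\alpha+u_\alpha s_\alpha)\,u_\alpha=u_\alpha,\qquad
(\Delta_\alpha+u_\alpha s_\alpha)\,\Delta_\beta u_\alpha=0\quad(\langle\alpha,\beta^\vee\rangle=-1).
\]
Here $\alpha,\beta$ are long roots, $u_\alpha$ is an explicit linear form in the generators, and $\Delta_\alpha$ is a divided difference operator.
\item If $G$ is semisimple, then $A$ is isomorphic, over $\Z$, to the coordinate ring of the twisted universal centralizer of Definition~\ref{def:J}.
\end{enumerate}
\end{theorem}

One might hope to remove the conditions in Theorem~\ref{thm:main} by a better choice of generating space, as in \eqref{eq:HJS}. This is possible for $SU(n)$, using $\PP^{n-1}$ (Theorem~\ref{thm:SUn}), and impossible in every other simple type (Proposition~\ref{prop:nogo}).

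Here is an outline of the argument. Our generators come from $M$ and $F$. That $F$ generates in ordinary homology, for simple and simply connected $G$, is a theorem of Littig and Mitchell \cite{LM}. The difficulty is to find enough relations over $\Z$. In Section~\ref{sec:pres} we lift the affine divided difference operators to a polynomial ring and compute their failure to satisfy the Hecke relations. The error terms turn out to be a complete set of relations for $A$. In Section~\ref{sec:J} we prove that the twisted centralizer is flat in all characteristics. We can then compare it with $\Spec A$ in codimension one, which is the method of \cite{BFM,YZ}. Section~\ref{sec:SUn} concerns $SU(n)$, and Section~\ref{sec:proof} obtains Theorem~\ref{thm:main} by dualizing.

\bigskip
\noindent\textbf{Notation and standard facts.}
\begin{itemize}
\item $\tT\subset\tG$ is the maximal torus over $T$, and $W$ is the Weyl group. We put $S=R(\tT)$ and $R=R(\tG)=S^W$. The fraction field of $S$ is $\F$. For an $R$-module $N$ we write $N_S=S\otimes_RN$ and $N_\F=\F\otimes_RN$.
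\item $\Lambda=\Hom(S^1,T)$, and $Q^\vee\subset\Lambda$ is the coroot lattice. The group algebra $\F[\Lambda]$ has basis $\{t_\lambda\}$. For any root $\alpha$ we put $u_\alpha=(t_{\alpha^\vee}-1)/x_\alpha$.
\item $S$ is a unique factorization domain, and $x_\alpha,x_\beta$ are coprime if $\beta\ne\pm\alpha$. We have $x_\alpha^{-1}+x_{-\alpha}^{-1}=-1$.
\item $\Delta_\alpha=x_\alpha^{-1}(s_\alpha-1)$ is an $R$-linear idempotent operator on $S$, and $1-\Delta_\alpha$ projects onto the $s_\alpha$-invariants. We have $\Delta_\alpha(fg)=f\Delta_\alpha(g)+\Delta_\alpha(f)s_\alpha(g)$.
\item A hat marks the lift of an element or operator to the polynomial ring of Section~\ref{sec:pres}.
\end{itemize}

\section{Background}

This section collects known results in the form in which we need them.

\subsection{Restriction to the maximal torus}
The following facts hold because $\pi_1\tG$ is torsion-free.

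\begin{proposition}\label{prop:torus}
\leavevmode
\begin{enumerate}
\item For a parabolic subgroup $W'\subset W$, the ring $S^{W'}$ is a free $R$-module of rank $|W/W'|$ \cite{St75}. It is the $\tG$-equivariant $K$-theory of the corresponding flag manifold.
\item The ring $\End_R(S)$ is generated by $S$ and the $\Delta_{-\alpha}$ with $\alpha$ simple \cite{KK,HLS}.
\item If $X,X'$ are finite $\tG$-complexes and $K^*_{\tG}(X')$ is projective over $R$, then $K^*_{\tG}(X\times X')=K^*_{\tG}(X)\otimes_RK^*_{\tG}(X')$ \cite{Mc}. In particular $K^*_{\tT}(X)=S\otimes_RK^*_{\tG}(X)$.
\end{enumerate}
\end{proposition}

The \emph{components} of an element of $N_S$ are its coefficients in $N$ with respect to a fixed $R$-basis of $S$. The ring $\End_R(S)$, which contains $W$ and the $\Delta_\alpha$, acts on $N_S$ through the first factor.

\subsection{Affine divided difference operators}\label{subsec:hecke}
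The affine Dynkin diagram has a \emph{finite} node for each simple root $\alpha_i$, for which we put $(\beta_i,\epsilon_i)=(-\alpha_i,0)$. It has an \emph{affine} node for the highest root $\theta$ of each simple factor, for which we put $(\beta_i,\epsilon_i)=(\theta,1)$. The inequalities $\langle\beta_i,y\rangle\le\epsilon_i$ define the fundamental alcove. The reflections $s_i=t_{\epsilon_i\beta_i^\vee}s_{\beta_i}$ in its walls generate the affine Weyl group $W_{\mathrm{af}}$.

The group $\Wex=\Lambda\rtimes W$ equals $W_{\mathrm{af}}\rtimes\Pi$, where $\Pi$ is the stabilizer of the alcove. The map $\pi=t_\mu v\mapsto\mu$ is a bijection from $\Pi$ to the set of dominant minuscule cocharacters, and these represent $\Lambda/Q^\vee$. Each $\pi$ permutes the affine functions $\epsilon_i-\beta_i$. If it sends the node $i$ to $j=\pi(i)$, then
\begin{equation}\label{eq:pi}
v\beta_i=\beta_j,\qquad\langle\beta_j,\mu\rangle=\epsilon_j-\epsilon_i.
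\end{equation}

Let $\Wex$ act on $\F[\Lambda]$, with $\Lambda$ acting by multiplication and $w(ft_\lambda)=w(f)t_{w\lambda}$ for $w\in W$. Put
\[
E_i=x_{\beta_i}^{-1}(s_i-1)=\Delta_{\beta_i}+\epsilon_iu_{\beta_i}s_{\beta_i}.
\]
These operators satisfy the following \emph{Hecke relations} \cite{KK,LSS}.
\begin{itemize}
\item[(H1)] $E_if=s_{\beta_i}(f)E_i+\Delta_{\beta_i}(f)$ and $\pi f=v(f)\pi$, for $f\in S$ and $\pi=t_\mu v\in\Pi$.
\item[(H2)] $E_i^2=E_i$, and the $E_i$ satisfy the braid relations of $W_{\mathrm{af}}$.
\item[(H3)] The operators $\pi$ form an action of $\Pi$, and $\pi E_i=E_{\pi(i)}\pi$.
\end{itemize}
For a reduced expression $w=s_{i_1}\cdots s_{i_k}\pi$ put $E_w=E_{i_1}\cdots E_{i_k}\pi$. It follows formally from (H1)--(H3) that $E_w$ depends only on $w$ and that $\sum_wSE_w$ is a ring. Let $\Wex^0$ be the set of $w$ which have minimal length in $wW$. Since $E_i(1)=0$ for finite nodes, $E_w(1)=0$ unless $w\in\Wex^0$.

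\subsection{Polynomial loops and the Pontryagin ring}
We use representable $K$-theory for non-compact spaces. Let $\Omega_\poly G$ be the group of based loops whose matrix entries are Laurent polynomials, with the direct limit topology. Its inclusion in $\Omega G$ is a homotopy equivalence \cite[\S8.6]{PS}. Applying this to the identity component of the centralizer of each closed subgroup shows that it is a weak $G$-equivalence.

The space $\Omega_\poly G$ has $T$-fixed set $\Lambda$. It is a union of Bruhat cells, which are complex representations of $T$ indexed by $\Wex^0$. It is exhausted by a sequence of $G$-invariant projective varieties $X$, each a finite union of cells \cite[Chapter 8]{PS}. Define
\[
A=K_0^{\tG}(\Omega G)=\varinjlim_X\Hom_R\bigl(K_{\tG}(X),R\bigr).
\]
The next statement is essentially contained in \cite{KK,LSS}. We recall the argument.

\begin{proposition}\label{prop:basis}
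We have $K^1_{\tG}(\Omega G)=0$ and $K_{\tG}(\Omega G)=\Hom_R(A,R)$. The $R$-module $A$ is flat and is a Hopf algebra, with coproduct dual to the product of $K_{\tG}(\Omega G)$. There is a $W$-equivariant identification of Hopf algebras $A_\F=\F[\Lambda]$, under which the elements $E_w(1)$, $w\in\Wex^0$, form an $S$-basis of $A_S$.
\end{proposition}

\begin{proof}
Attaching one cell at a time shows that $K^1_{\tT}(X)=0$ and that $K_{\tT}(X)$ is free on lifts of the Thom classes of the cells. It also shows that the restriction maps between the various $X$ are onto. By Proposition~\ref{prop:torus}, $K^*_{\tG}(X)$ is finitely generated, projective and even, again with surjective restriction maps. The Milnor sequence and the K\"unneth formula give the first two sentences, the product on $A$ being induced by multiplication of loops. The localization theorem \cite{Se} gives $A_\F=\F[\Lambda]$, where $t_\lambda$ is restriction to the fixed point $\lambda$.

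Normalize the complex structure so that the Schubert line of the node $i$ has tangent weight $\beta_i$ at its base point. For $w=s_{i_1}\cdots s_{i_k}\pi\in\Wex^0$, pull a class back to the Bott--Samelson resolution of the closure of the cell, and push it forward to a point. By the fixed point formula, this functional is $(1-E_{i_1})\cdots(1-E_{i_k})\pi(1)$. The resolution is an isomorphism over the open cell. So these functionals pair triangularly with the lifted Thom classes, with units on the diagonal, and hence form a basis. Expanding, the functional attached to $w$ is $\pm E_w(1)$ plus a combination of the $E_{w'}(1)$ with $w'$ shorter than $w$.
\end{proof}

It follows that $A_S$ is stable under the $E_i$ and under $\Wex$. Hence it contains every $t_\lambda$. It also contains every $u_\alpha$. Indeed, the reflection $t_{\alpha^\vee}s_\alpha$ is conjugate to some $s_i$, so $x_\alpha^{-1}(t_{\alpha^\vee}s_\alpha-1)$ preserves $A_S$, and this operator sends $1$ to $u_\alpha$. The coproduct $\psi$ satisfies
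\begin{equation}\label{eq:coproduct}
\psi(t_\lambda)=t_\lambda\otimes t_\lambda,\qquad
\psi(u_\alpha)=u_\alpha\otimes1+1\otimes u_\alpha+x_\alpha\,u_\alpha\otimes u_\alpha.
\end{equation}

\section{Generators and relations for the Pontryagin ring}\label{sec:pres}

In this section we prove Theorem~\ref{thm:dual}(1). We first define a map $\Phi$ from a polynomial ring to $A$, and then determine its kernel.

\subsection{The presentation}
Let $o$ be either the highest root of a simple factor or a dominant minuscule cocharacter, and let $W_o$ be its stabilizer. Choose an $R$-basis $\{p_{o,j}\}$ of $S^{W_o}$, and introduce one variable $z_{o,j}$ for each basis element. Let $\cP$ be the polynomial ring over $R$ on all these variables. For a long root $\alpha=w\theta$ and a minuscule cocharacter $\nu=w\mu$, with $\theta$ and $\mu$ dominant, define elements of $\cP_S$ by
\[
\hat u_\alpha=\sum_jw(p_{\theta,j})z_{\theta,j},\qquad
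\hat t_\nu=\sum_jw(p_{\mu,j})z_{\mu,j},\qquad
\tau_\alpha=1+x_\alpha\hat u_\alpha.
\]
The group $W$ permutes these elements as it permutes their indices. By Galois theory the square matrices $(w(p_{o,j}))_{w\in W/W_o,\,j}$ are invertible over $\F$. Thus $\cP_\F$ is the polynomial ring on the $\tau_\alpha$ and the $\hat t_\nu$.

Since $A$ is flat, $(A_S)^{W_o}=S^{W_o}\otimes_RA$. There is therefore a unique $R$-algebra map $\Phi:\cP\to A$ whose $S$-linear extension sends $\hat u_\alpha$ to $u_\alpha$ and $\hat t_\nu$ to $t_\nu$. It sends $\tau_\alpha$ to $t_{\alpha^\vee}$.

For a long root $\alpha$ define an operator on $\cP_S$ by
\[
\nabla_\alpha=\Delta_\alpha+\hat u_\alpha s_\alpha=x_\alpha^{-1}(\tau_\alpha s_\alpha-1).
\]
Note that $\nabla_\alpha(1)=\hat u_\alpha$.

\begin{definition}\label{def:ideal}
Let $\mathcal I\subset\cP$ be the ideal generated by the components of the following elements of $\cP_S$. Here $\alpha,\beta$ are long roots and $\nu,\nu'$ are minuscule.
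\begin{itemize}
\item[(R1)] $\rho_\alpha=\nabla_\alpha(\hat u_\alpha)-\hat u_\alpha$.
\item[(R2)] $\eta_{\alpha\beta}=\nabla_\alpha\Delta_\beta(\hat u_\alpha)$, if $\langle\alpha,\beta^\vee\rangle=-1$.
\item[(R3)] $\hat u_\alpha\hat t_\nu-\Delta_\alpha(\hat t_\nu)$, if $\langle\alpha,\nu\rangle=-1$.
\item[(R4)] $\hat t_0-1$, and $\hat t_\nu\hat t_{\nu'}-\hat t_{\nu+\nu'}$ if $\nu+\nu'$ is minuscule.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:pres}
The map $\Phi$ induces an isomorphism $\cP/\mathcal I\cong A$. The coproduct is determined by \eqref{eq:coproduct}.
\end{theorem}

\begin{remark}
For $G=SU(2)$ we have $S=\Z[b^{\pm1}]$, $e^\theta=b^2$ and $R=\Z[v]$ with $v=b+b^{-1}$. The basis $1,b^{-1}$ gives $\hat u_\theta=y+b^{-1}z$, and the theorem says that
\[
A=\Z[v][y,z]/(y^2+vyz+z^2-y).
\]
For any $G$, the cell decomposition gives $K_0(\Omega G)=A\otimes_R\Z$. So the theorem also presents the non-equivariant Hopf algebra in all types.
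\end{remark}

\subsection{Rank two computations}
In the next lemma, elements of $\cP_S$ act by multiplication.

\begin{lemma}\label{lem:ranktwo}
Let $\alpha$ be a long root, and write $\nabla=\nabla_\alpha$. Then
\begin{equation}\label{eq:rho}
\nabla^2-\nabla=\rho_\alpha=\frac{\tau_\alpha\tau_{-\alpha}-1}{x_\alpha x_{-\alpha}}.
\end{equation}
Let $\beta$ be a root with $\langle\beta,\alpha^\vee\rangle=-1$, and write $\Delta=\Delta_\beta$.
\begin{enumerate}
\item If $\langle\alpha,\beta^\vee\rangle=-1$, then
\begin{gather}
\rho_\alpha+x_{\alpha+\beta}\,\eta_{\alpha\beta}=\frac{\tau_\alpha\tau_\beta-\tau_{\alpha+\beta}}{x_\alpha x_\beta},\label{eq:eta}\\
\nabla\Delta\nabla-\Delta\nabla\Delta=\rho_\alpha\Delta_{\alpha+\beta}+\eta_{\alpha\beta}\,s_{\alpha+\beta}.\label{eq:braid3}
\end{gather}
\item If $\langle\alpha,\beta^\vee\rangle=-2$, then $\nabla\Delta\nabla\Delta-\Delta\nabla\Delta\nabla=D(\rho_\alpha)\,s_\beta$ for some $D\in\End_R(S)$.
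\end{enumerate}
\end{lemma}

\begin{proof}
We compute with operators on $\cP_\F$. Put $r=\tau_\alpha s_\alpha$. Then $rf=s_\alpha(f)r$ for $f\in\F$, and $r^2=\tau_\alpha\tau_{-\alpha}$. Hence
\[
\nabla^2=\frac{r^2-r}{x_\alpha x_{-\alpha}}-\frac{r-1}{x_\alpha^2}
=\frac{r^2-1}{x_\alpha x_{-\alpha}}+\nabla,
\]
where denominators act on the left. Applying this to $1$ identifies the first summand on the right with $\rho_\alpha$. This proves \eqref{eq:rho}.

Put $s=s_\beta$, and let $m\in\{3,4\}$ be the order of $s_\alpha s_\beta$. Expand the two alternating products of length $m$ as $\F$-linear combinations of words in $r$ and $s$. The coefficients are the same as for the corresponding products of $\Delta_\alpha$ and $\Delta_\beta$, expanded in words in $s_\alpha$ and $s_\beta$. Those operators satisfy the braid relation, and the elements of $W$ are linearly independent over $\F$. So if we were to reduce words using $s^2=r^2=1$, all words of length less than $m$ would cancel in the difference, and the two words of length $m$ would occur with opposite coefficients.

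In fact $r^2=1+x_\alpha x_{-\alpha}\rho_\alpha$. The word $r^2$ arises only from the term
\[
x_\alpha^{-1}r\cdot(-x_\beta^{-1})\cdot x_\alpha^{-1}r=-(x_\alpha x_{\alpha+\beta}x_{-\alpha})^{-1}r^2
\]
of a subproduct $\nabla\Delta\nabla$. Thus each such subproduct acquires the correction $-g$, where $g=\rho_\alpha/x_{\alpha+\beta}$.

Let $m=3$. Then $rsr=\tau_\alpha\tau_\beta s_{\alpha+\beta}$ and $srs=\tau_{\alpha+\beta}s_{\alpha+\beta}$, so
\[
\nabla\Delta\nabla-\Delta\nabla\Delta
=\frac{\tau_\alpha\tau_\beta-\tau_{\alpha+\beta}}{x_\alpha x_\beta x_{\alpha+\beta}}\,s_{\alpha+\beta}-g.
\]
Applying this to $1$ gives \eqref{eq:eta}, and substituting \eqref{eq:eta} back gives \eqref{eq:braid3}.

Let $m=4$. Then $\alpha'=s_\beta\alpha$ is a long root orthogonal to $\alpha$, and
\[
rsrs=\tau_\alpha\tau_{\alpha'}s_\alpha s_{\alpha'}=srsr.
\]
Only the corrections remain. Since $s_\beta$ fixes $\alpha+\beta$, they give
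\[
\nabla\Delta\nabla\Delta-\Delta\nabla\Delta\nabla
=\Delta\circ g-g\,\Delta=\frac{s_\beta(\rho_\alpha)-\rho_\alpha}{x_\beta x_{\alpha+\beta}}\,s_\beta.
\]
Suppose $f\in S$ is fixed by $s_\alpha$ and $s_{\alpha'}$. Then $s_\beta f=s_{\alpha+\beta}f$, because $s_{\alpha+\beta}=s_\beta s_\alpha s_{\alpha'}$. So $s_\beta f-f$ is divisible by both of the coprime elements $x_\beta$ and $x_{\alpha+\beta}$. It follows that
\[
D=(x_\beta x_{\alpha+\beta})^{-1}(s_\beta-1)(1-\Delta_\alpha)(1-\Delta_{\alpha'})
\]
preserves $S$. By \eqref{eq:rho}, $\rho_\alpha$ is fixed by $s_\alpha$ and $s_{\alpha'}$, so the coefficient of $s_\beta$ above is $D(\rho_\alpha)$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:pres}}
Put $\hat E_i=\Delta_{\beta_i}$ for a finite node and $\hat E_i=\nabla_{\beta_i}$ for an affine node. Put $\hat\pi=\hat t_\mu v$ for $\pi=t_\mu v\in\Pi$. These operators on $\cP_S$ are $\cP$-linear, so they act on $(\cP/\mathcal I)_S$.

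\begin{lemma}\label{lem:hecke}
The operators $\hat E_i$ and $\hat\pi$ satisfy \textup{(H1)--(H3)} on $(\cP/\mathcal I)_S$.
\end{lemma}

\begin{proof}
The relations (H1) are immediate, and those relations in (H2) which involve only finite nodes already hold on $S$. For an affine node, $\hat E_i^2=\hat E_i$ by \eqref{eq:rho}. If $\beta_i$ and $\beta_j$ are orthogonal, then $\hat E_i$ and $\hat E_j$ commute, since each of the two reflections fixes the coefficients of the other operator. Otherwise an affine node is joined to a finite node by a bond of order $3$, $4$ or $\infty$. Lemma~\ref{lem:ranktwo} gives the braid relation in the first two cases, because $\mathcal I_S$ is stable under $\End_R(S)$. In the third case there is no relation.

By (R4), the $\hat\pi$ form an action of $\Pi$. Let $\pi=t_\mu v$, $j=\pi(i)$ and $\beta=\beta_j$. The Leibniz rule gives
\[
\hat\pi\hat E_i-\hat E_j\hat\pi
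=\bigl(\epsilon_i\hat u_\beta\hat t_\mu-\epsilon_j\hat u_\beta\hat t_{s_\beta\mu}-\Delta_\beta(\hat t_\mu)\bigr)s_\beta v,
\]
where terms with coefficient zero are omitted. We now use \eqref{eq:pi}. If $\epsilon_i=\epsilon_j$, then $s_\beta\mu=\mu$ and the bracket is zero. If $(\epsilon_i,\epsilon_j)=(1,0)$, the bracket is (R3) for the pair $(\beta,\mu)$. If $(\epsilon_i,\epsilon_j)=(0,1)$, it is the negative of (R3) for the pair $(\beta,s_\beta\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pres}]
The map $\Phi$ kills (R1) and (R2) by \eqref{eq:rho} and \eqref{eq:eta}. It kills (R3) because $s_\alpha\nu=\nu+\alpha^\vee$ there, and it clearly kills (R4). So $\Phi(\mathcal I)=0$.

By Lemma~\ref{lem:hecke} and \S\ref{subsec:hecke}, we have operators $\hat E_w$ on $(\cP/\mathcal I)_S$, and $\mathcal H=\sum_wS\hat E_w$ is a ring. By Proposition~\ref{prop:torus}(2), $\mathcal H$ contains the image of $\End_R(S)$. Hence it contains multiplication by $\hat u_\theta=(\nabla_\theta-\Delta_\theta)s_\theta$ and by $\hat t_\mu=\hat\pi v^{-1}$, that is, by each of the elements $\sum_jp_{o,j}z_{o,j}$.

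Regard these operators as matrices over $\cP/\mathcal I$, using an $R$-basis of $S$. Since $\mathcal H$ contains all matrix units, it contains multiplication by every entry of any of its elements. The entries of multiplication by $\sum_jp_{o,j}z_{o,j}$ span all the $z_{o,j}$ over $R$. To see this, apply the operator to $1$ and note that $S^{W_o}$ is an $R$-module summand of $S$; a projection is the product of the operators $1-\Delta_{\beta_i}$ along a reduced word for the longest element of $W_o$. Therefore $\mathcal H$ contains multiplication by every element of $(\cP/\mathcal I)_S$.

It follows that $(\cP/\mathcal I)_S=\mathcal H\cdot1$ is spanned over $S$ by the $\hat E_w(1)$ with $w\in\Wex^0$. The map $\Phi$ carries this spanning family to the basis $E_w(1)$ of Proposition~\ref{prop:basis}. So $(\cP/\mathcal I)_S\to A_S$ is an isomorphism. As $S$ is free over $R$, the theorem follows.
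\end{proof}

\section{The universal centralizer over $\Z$}\label{sec:J}

In this section $G$ is semisimple, so that $\tG$ is simply connected. Let $P$ be its weight lattice, with fundamental weights $\omega_1,\dots,\omega_\ell$. Our goal is Theorem~\ref{thm:dual}(2).

\subsection{Preliminaries and statement}
Let $\bH$ be the following simply connected, simply laced Chevalley group scheme over $\Z$, with a pinned automorphism $\sigma$. A simply laced factor of $G$ contributes a factor of the same type, on which $\sigma=1$. A factor of type $B_n$, $C_n$, $F_4$ or $G_2$ contributes a factor of type $A_{2n-1}$, $D_{n+1}$, $E_6$ or $D_4$, on which $\sigma$ has order $2$, $2$, $2$ or $3$ respectively. Let $\bB=\bT\bU$ be the Borel subgroup of the pinning, and let $\bU^-$ be opposite to $\bU$.

We use these standard properties of folding. We have $P=X^*(\bT)^\sigma$, and the roots $\alpha$ of $G$ are the sums of the $\sigma$-orbits of roots of $\bH$. Choose a root $\tilde\alpha$ in each orbit. The roots in an orbit are mutually orthogonal, and $\sigma$ acts trivially on the root subgroup of any root which it fixes. The group $W$ is the centralizer of $\sigma$ in the Weyl group of $\bH$, and its elements have $\sigma$-fixed representatives in $\bH(\Z)$. Finally, $\bT^\sigma$ is a torus whose character lattice is the coweight lattice of $G$, and $\tilde\alpha$ restricts to the character $\alpha^\vee$.

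The dual torus $\check T=\Spec\Z[\Lambda]$ is therefore $\bT^\sigma/Z$ for a finite central subgroup scheme $Z$. The group $\bH'=\bH/Z$ contains $\check T$, and it acts by conjugation on the coset $\bH\sigma\subset\bH\rtimes\langle\sigma\rangle$. Let $\varphi_i:SL_2\to\bH$ be the homomorphism attached to the simple root $\tilde\alpha_i$, for $1\le i\le\ell$.

\begin{definition}\label{def:J}
The twisted Steinberg section is the affine space
\[
\Sigma=\left\{\prod_{i=1}^\ell\varphi_i\begin{pmatrix}c_i&1\\-1&0\end{pmatrix}\cdot\sigma\right\}\subset\bH\sigma
\]
with coordinates $c_1,\dots,c_\ell$. The \emph{twisted universal centralizer} is the group scheme
\[
\mathbf J=\{(h,g)\in\bH'\times\Sigma: hgh^{-1}=g\}
\]
over $\Sigma$.
\end{definition}

\begin{theorem}\label{thm:J}
We have $\Sigma\cong\Spec R$, and $\cO(\mathbf J)\cong A$ as Hopf algebras over $R$.
\end{theorem}

Let $\chi_j$ be the trace function on $\bH\sigma$ of the Weyl module of highest weight $\omega_j$, where $\sigma$ fixes the highest weight vector. Put $d=\prod_i\tilde\alpha_i^\vee(e^{\omega_i})\in\bT(S)$, so that $\mu(d)=e^\mu$ for $\mu\in P$. The next proof adapts Steinberg's computation \cite[\S7]{St65}.

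\begin{lemma}\label{lem:chi}
The ring $\cO(\Sigma)$ is polynomial over $\Z$ on the $\chi_j|_\Sigma$, and $R$ is polynomial over $\Z$ on the $\chi_j(d\sigma)$.
\end{lemma}

\begin{proof}
The $i$th factor of a point of $\Sigma$ changes weights by multiples $n_i\tilde\alpha_i$. A contribution to the trace on the weight space $\mu$ requires $\mu-\sigma\mu=\sum n_i\tilde\alpha_i$. Restricting to $\bT^\sigma$ shows that all $n_i$ vanish, and so $\mu\in P$. The part of the $i$th factor which preserves this weight space is $c_i^{\langle\mu,\alpha_i^\vee\rangle}$ times an integer matrix if $\langle\mu,\alpha_i^\vee\rangle\ge0$, and is zero otherwise. So $\chi_j|_\Sigma$ is $c_j$ plus an integral combination of the monomials $\prod_ic_i^{\langle\mu,\alpha_i^\vee\rangle}$ with $\mu<\omega_j$ dominant. Likewise $\chi_j(d\sigma)$ is $W$-invariant with leading term $e^{\omega_j}$. Both claims follow by induction on the dominance order.
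\end{proof}

We identify $\Sigma$ with $\Spec R$ by matching these generators.

\subsection{Flatness}
Let $\dot c\sigma$ be the origin of $\Sigma$, and let $c$ be the image of $\dot c$ in the Weyl group of $\bH$. The argument about the $n_i$ above shows that a weight fixed by $c\sigma$ is fixed by $\sigma$ and by each $s_{\tilde\alpha_i}$, hence is zero. Thus $c$ is $\sigma$-elliptic. It has minimal length in its twisted conjugacy class, since an elliptic element involves a simple reflection from every $\sigma$-orbit. He and Lusztig \cite[Theorem 3.6(ii)]{HL} prove that for such an element the conjugation map
\begin{equation}\label{eq:HL}
\bU\times\Sigma\longrightarrow\bU\dot c\,\bU\sigma
\end{equation}
is bijective on points over every commutative ring. The same holds for the adjoint group of $\bH$.

\begin{lemma}\label{lem:flat}
The scheme $\mathbf J$ is flat over $\Sigma$, with fibers of dimension $\ell$.
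\end{lemma}

\begin{proof}
The $\chi_j$ are invariant under conjugation. So by Lemma~\ref{lem:chi}, $\mathbf J\to\Sigma$ is the base change to $\Sigma$ of the conjugation map $\bH'\times\Sigma\to\bH\sigma$. It suffices to prove that this map is flat, since its fibers then have dimension $\ell$. Both sides are smooth over $\Z$, so we may work over an algebraically closed field $k$. We may also replace $\bH'$ by its faithfully flat cover $\bH$.

First, the conjugation map $\bB\times\Sigma\to\bB\dot c\,\bB\sigma$ is faithfully flat. Indeed, by \eqref{eq:HL} it is identified with the conjugation map $\bT\times\bU\dot c\,\bU\sigma\to\bB\dot c\,\bB\sigma$. In Bruhat coordinates, and up to an automorphism of the source, this is the product of an identity map with the isogeny $1-c\sigma$ of $\bT$.

Second, the conjugation map $\bH\times\bB\dot c\,\bB\sigma\to\bH\sigma$ is smooth. By equivariance and the previous paragraph, it is enough to check this at $(1,g)$ with $g\in\Sigma(k)$. The image of the differential there contains $(1-\Ad g)\mathfrak h+\mathfrak b$, where $\mathfrak h$ and $\mathfrak b$ are the Lie algebras of $\bH$ and $\bB$. Its annihilator therefore consists of $g$-fixed vectors in $\mathfrak b^\perp\subset\mathfrak h^*$. Since $\bH$ is simply laced, the normalized invariant form over $\Z$ identifies $\mathfrak h^*$ with the Lie algebra of the adjoint group, and $\mathfrak b^\perp$ with the Lie algebra of $\bU$. The injectivity of \eqref{eq:HL} for the adjoint group over $k[\varepsilon]/(\varepsilon^2)$ shows that there are no nonzero fixed vectors.

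Composing, the map $\bH\times\bB\times\Sigma\to\bH\sigma$ is flat. It factors through the faithfully flat map $(h,b,g)\mapsto(hb,g)$. Hence $\bH\times\Sigma\to\bH\sigma$ is flat.
\end{proof}

\subsection{Computation in codimension one}
A prime $\fp\subset S$ of height one contains $x_\alpha$ for at most one pair of roots $\pm\alpha$. Define a subring of $\F[\Lambda]$ by
\[
C_\fp=\begin{cases}S_\fp[\Lambda][u_\alpha]&\text{if }x_\alpha\in\fp,\\
S_\fp[\Lambda]&\text{if there is no such root,}\end{cases}
\]
and put $C=\bigcap_\fp C_\fp$. The sign of $\alpha$ does not matter, because $u_{-\alpha}=e^\alpha t_{-\alpha^\vee}u_\alpha$. A flat $S$-module is the intersection of its localizations at the primes of height one, as one sees by tensoring it with the exact sequence $0\to S\to\F\to\bigoplus_\fp\F/S_\fp$.

\begin{lemma}\label{lem:local}
$A_S=C$.
\end{lemma}

\begin{proof}
The ring $A_S$ is free over $S$ and contains all $t_\lambda$ and $u_\alpha$, so $C\subset A_S$. Conversely, $C$ is a $W$-stable ring containing all $t_\lambda$ and $u_\alpha$. By Proposition~\ref{prop:basis} it suffices to show that $\Delta_\alpha(C)\subset C_\fp$ for all $\alpha$ and $\fp$. This is clear if $x_\alpha\notin\fp$. If $x_\alpha\in\fp$, then $s_\alpha$ preserves $\fp$ and $\Delta_\alpha$ preserves $S_\fp$. Moreover $\Delta_\alpha(t_\lambda)\in u_\alpha\Z[\Lambda]$ and $\Delta_\alpha(u_\alpha)=u_\alpha-u_\alpha u_{-\alpha}$. The Leibniz rule now shows that $\Delta_\alpha$ preserves $C_\fp$.
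\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:J}]
Consider the element
\[
m=\prod_{i=1}^\ell\varphi_i\begin{pmatrix}e^{\omega_i}&0\\-1&e^{-\omega_i}\end{pmatrix}\cdot\sigma\ \in\ \bU^-(S)\,d\sigma.
\]
Each of these matrices is obtained from $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ by multiplying on both sides by upper unitriangular matrices over $S$. Hence $m\in\bU(S)\dot c\,\bU(S)\sigma$. By \eqref{eq:HL}, $m$ is $\bU(S)$-conjugate to a point $g\in\Sigma(S)$. Since $\chi_j(g)=\chi_j(d\sigma)$, this is the point given by the inclusion $R\subset S$. So $\mathbf J_S$ is identified with the stabilizer of $m$ in $\bH'_S$.

For a negative root $\beta$ of $G$, let $\bU_\beta$ be the product of the root subgroups in the corresponding orbit. It is a vector group. It has a basis $e_0,\dots,e_{n-1}$ over $S$, with $e_0$ in the root space of $\tilde\beta$, on which $\Ad(d\sigma)$ acts by
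\begin{equation}\label{eq:cycle}
e_0\mapsto e_1\mapsto\dots\mapsto e_{n-1}\mapsto e^\beta e_0.
\end{equation}
The cokernel of $1-\Ad(d\sigma)$ on $\bU_\beta(S)$ is therefore $S/(x_\beta)$, generated by $e_0$. Conjugating one height at a time, we find that $m$ is $\bU^-(\F)$-conjugate to $d\sigma$. In the same way, $m$ is $\bU^-(S_\fp)$-conjugate to $d\sigma$ if $\fp$ contains no $x_\alpha$. If $x_\alpha\in\fp$ with $\alpha$ negative, then $m$ is $\bU^-(S_\fp)$-conjugate to $(ye_0)\,d\sigma$, where $y\in S_\fp$ and $ye_0\in\bU_\alpha(S_\fp)$.

Over $\F$ the centralizer of $d\sigma$ in $\bH$ is connected, because it is the fixed group of a semisimple automorphism of a simply connected group \cite[\S8]{St68}. By \eqref{eq:cycle} it has the same Lie algebra as $\bT^\sigma$, so it equals $\bT^\sigma$. Hence $\mathbf J_\F$ is a $\bU^-(\F)$-conjugate of $\check T_\F$. By flatness $\mathbf J_S\subset(\bU^-\check T)_S$. The projection $q:\mathbf J_S\to\check T_S$ is a homomorphism, is unaffected by conjugation by $\bU^-$, and is an isomorphism over $\F$. It gives an embedding $\cO(\mathbf J)_S\subset\F[\Lambda]$ compatible with coproducts.

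We claim that the localization of $\cO(\mathbf J)_S$ at $\fp$ is $C_\fp$. Replace $m$ by the conjugate over $S_\fp$ found above. If this is $d\sigma$, its stabilizer is $\check T$, by flatness. Otherwise its stabilizer lies in $\bU_\alpha\check T$, since it does so over $\F$. A point $ah$ with $a=\sum a_ie_i\in\bU_\alpha$ and $h\in\check T$ belongs to the stabilizer if and only if
\[
(\Ad(d\sigma)-1)\,a=y\,\bigl(t_{\alpha^\vee}(h)-1\bigr)e_0.
\]
By \eqref{eq:cycle} this makes all the $a_i$ equal, and the coordinate ring of the stabilizer is
\[
S_\fp[\Lambda][a_0]\big/\bigl(x_\alpha a_0-y(t_{\alpha^\vee}-1)\bigr).
\]
If $y$ were not a unit, the closed fiber would have dimension $\ell+1$, contradicting Lemma~\ref{lem:flat}. So this ring is $C_\fp$, as claimed. Lemmas~\ref{lem:flat} and~\ref{lem:local} now give $\cO(\mathbf J)_S=C=A_S$.

It remains to compare the actions of $W$. Over $\overline\F$, the map $q$ on the stabilizer of $g$ is $j\mapsto h^{-1}jh$. Here $h\in\bH(\overline\F)$ is any element such that $h^{-1}gh=d'\sigma$, with $d'\in\bT(\overline\F)$ and $\mu(d')=e^\mu$ for all $\mu\in P$. The choice does not matter: all such $d'\sigma$ are $\bT$-conjugate to $d\sigma$, so $h$ is unique up to right multiplication by $\bT$. Extend $w\in W$ to a field automorphism $\bar w$ of $\overline\F$, and choose a $\sigma$-fixed representative $\dot w\in\bH(\Z)$. Since $\bar w$ fixes $g$, the element $\bar w(h)\dot w^{-1}$ is another such choice. Therefore
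\[
q(\bar wj)=\dot w\,\bar w(q(j))\,\dot w^{-1}.
\]
This says that the action of $w$ on $\cO(\mathbf J)_\F$ sends $t_\lambda$ to $t_{w\lambda}$, as does its action on $A_\F$. Both $\cO(\mathbf J)$ and $A$ are flat over $R$, so taking $W$-invariants gives $\cO(\mathbf J)=A$.
\end{proof}

\section{Symmetric polynomials and the group $SU(n)$}\label{sec:SUn}

Here we determine how far \eqref{eq:HJS} extends with no conditions other than symmetry. The first result is the equivariant counterpart of the computations of Bott \cite{Bo} and Mitchell \cite{Mi}. For the dual ring in type $A$, see also \cite{ISY}.

Let $b_1,\dots,b_n$ be the weights of the standard representation of $SU(n)$, regarded as elements of $S$. The projective bundle theorem gives
\[
K_{SU(n)}\bigl((\PP^{n-1})^k\bigr)=R[L_1,\dots,L_k]\Big/\Bigl(\prod_{i=1}^n(L_j-b_i):1\le j\le k\Bigr),
\]
where $L_j$ is the tautological line bundle on the $j$th factor.

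\begin{theorem}\label{thm:SUn}
There is an isomorphism of $R(SU(n))$-algebras
\[
K_{SU(n)}(\Omega SU(n))\cong\varprojlim_rK_{SU(n)}\bigl((\PP^{n-1})^{nr}\bigr)^{\fS_{nr}},
\]
where the maps in the system substitute $b_1,\dots,b_n$ for the last $n$ variables.
\end{theorem}

\begin{proof}
Take $G=PU(n)$ and $\tG=SU(n)$, so that $\Omega SU(n)$ is the identity component of $\Omega G$. The standard cocharacters $\nu_1,\dots,\nu_n$ generate $\Lambda$, subject only to $\sum\nu_i=0$. They form a minuscule $W$-orbit whose conjugacy class is $\PP^{n-1}$. Using the basis $1,b_1,\dots,b_1^{n-1}$ of $S^{W_{\nu_1}}$, write $\hat t_{\nu_i}=\sum_{j=0}^{n-1}b_i^jz_j$.

Let $A'\subset A$ be the image of $R[z_0,\dots,z_{n-1}]$. The $\nu_i$ generate $\Lambda$ as a monoid, so $A'_S$ contains every $t_\lambda$. It is stable under $\Delta_\alpha$, so by (R3) it contains every $u_\alpha$. Theorem~\ref{thm:pres} gives $A'=A$.

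The monomials of a fixed degree $k$ in the $t_{\nu_i}$ are distinct basis elements of $\F[\Lambda]$. So $\Phi$ is injective on the module $R[z]_k$ of homogeneous polynomials of degree $k$. Its image is supported on the component indexed by $k\bmod n$. The element $\prod_i\hat t_{\nu_i}$ lies in $R[z]_n$ and maps to $1$. Hence the summand of $A$ belonging to the identity component is the direct limit of the $R[z]_{nr}$ under multiplication by this element.

Now dualize. The dual of $R[z]_{k}$ is $K_{SU(n)}((\PP^{n-1})^{k})^{\fS_{k}}$, and the transpose of multiplication by $\hat t_{\nu_i}$ is the substitution of $b_i$ for the last variable. The transpose of $\Phi$ is pullback along the product of loops $(\PP^{n-1})^{nr}\to\Omega SU(n)$, so it is a ring homomorphism.
\end{proof}

For $n=2$ the substitution sends the elementary symmetric polynomial $s_j$ to $s_j+vs_{j-1}+s_{j-2}$. This is the inverse system of \cite{HJS}. The next proposition applies to every invariant Schubert variety and every conjugacy class of homomorphisms, other than the constant loop.

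\begin{proposition}\label{prop:nogo}
Let $G$ be simple of rank $\ell$, with universal cover $\tG$. Let $X$ be a finite $\tG$-complex, and let $X\to\Omega G$ be an equivariant map which sends some $\tT$-fixed point to a non-contractible loop in $T$. Suppose that, for infinitely many $r$, the image of $K_{\tG}(\Omega G)$ under pullback along the product map $X^r\to\Omega G$ contains $K_{\tG}(X^r)^{\fS_r}$. Then $\tG=SU(\ell+1)$.
\end{proposition}

\begin{proof}
Let $\mathcal E\subset\Lambda=\pi_0(\Omega T)$ be the image of $X^{\tT}$. By localization, restriction maps $\F\otimes_RK_{\tG}(X^r)$ onto the space of $\F$-valued functions on $\pi_0(X^{\tT})^r$. Averaging shows that it is also onto on $\fS_r$-invariants. A class pulled back from $\Omega G$ restricts to a function of the sum of the $r$ corresponding elements of $\mathcal E$. Symmetric functions separate multisets. So for infinitely many $r$, distinct multisets of size $r$ in $\mathcal E$ have distinct sums.

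An integral affine relation in $\mathcal E$ would contradict this for all large $r$. Hence $|\mathcal E|\le\ell+1$. On the other hand, $\mathcal E$ is $W$-stable and contains a nonzero element, so it spans $\Lambda\otimes\mathbb Q$ and $W$ permutes it faithfully. Thus $|W|\le(\ell+1)!$, and the only irreducible root system of rank $\ell$ with this property is $A_\ell$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Theorem~\ref{thm:dual} consists of Theorems~\ref{thm:pres} and~\ref{thm:J}. We now return to an arbitrary compact connected $G$ and prove Theorem~\ref{thm:main}.

Let $\cP'\subset\cP$ consist of the polynomials which are homogeneous of degree one in the variables $z_{\mu,j}$ attached to minuscule cocharacters. The module $\cP'_S$ contains each $\hat\pi(1)$ and is stable under the $\hat E_i$. So by Proposition~\ref{prop:basis}, $\Phi$ maps $\cP'$ onto $A$. Note that $\cP'_\F$ is the free module on the $\hat t_\nu$ over the polynomial ring $\F[\tau]$ in the $\tau_\alpha$. Put $\tau_0=1$.

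\begin{lemma}\label{lem:kernel}
The kernel of $\cP'_\F\to\F[\Lambda]$ is generated over $\F[\tau]$ by the elements
\[
(\tau_\alpha\tau_\beta-\tau_{\alpha+\beta})\,\hat t_\nu\quad(\langle\alpha,\beta^\vee\rangle<0),\qquad
\tau_\alpha\hat t_\nu-\hat t_{\nu+\alpha^\vee}\quad(\langle\alpha,\nu\rangle=-1),
\]
where $\alpha,\beta$ are long roots and $\nu$ is minuscule.
\end{lemma}

\begin{proof}
These elements lie in the kernel. The coroots of the long roots form a simply laced root system which spans $Q^\vee$. The relations $\tau_\alpha\tau_\beta=\tau_{\alpha+\beta}$ express each $\tau_\alpha$ as a Laurent monomial in those belonging to a base of this system. So they define the quotient $\F[Q^\vee]$ of $\F[\tau]$.

The reflections in long roots generate a normal subgroup $W'$ of $W$, and $W/W'$ is generated by the short simple reflections. These fix every dominant minuscule $\mu$, because a short simple root has coefficient at least $2$ in the highest root of its factor. Hence $W\mu=W'\mu$. The second family of relations therefore makes each $\hat t_\nu$, $\nu\in W\mu$, an $\F[Q^\vee]$-multiple of $\hat t_\mu$.

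So the quotient of $\cP'_\F$ by all the listed elements is generated over $\F[Q^\vee]$ by the $\hat t_\mu$ with $\mu$ dominant. Their images form an $\F[Q^\vee]$-basis of $\F[\Lambda]$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first use $\tG$-equivariant $K$-theory throughout. The component of $Y$ or $M$ indexed by $o$ has $K$-theory $S^{W_o}$. Regard the $z_{o,j}$ as the basis dual to the $p_{o,j}$. Then $\hat u_\alpha$ and $\hat t_\nu$ are the functionals which restrict a class to the fixed points $\alpha^\vee\in Y$ and $\nu\in M$. For a finitely generated free module $V$, the dual of $\operatorname{Sym}^k(V^*)$ is $(V^{\otimes k})^{\fS_k}$. So the K\"unneth formula gives
\[
\Hom_R(\cP',R)=\prod_{k\ge0}K_{\tG}(M\times Y^k)^{\fS_k},\qquad
f_k(\nu;\gamma)=f\bigl(\hat t_\nu\hat u_{\gamma_1}\cdots\hat u_{\gamma_k}\bigr).
\]

Since $\cP'\to A$ is onto, $K_{\tG}(\Omega G)=\Hom_R(A,R)$ consists of the functionals $f$ which vanish on its kernel. This can be tested after extending scalars to $\F$. By Lemma~\ref{lem:kernel}, it means that $f$ kills the elements listed there, multiplied by arbitrary monomials $\hat u_{\gamma_1}\cdots\hat u_{\gamma_k}$. Substituting $\tau_\alpha=1+x_\alpha\hat u_\alpha$ turns these conditions into \eqref{eq:cond1} and \eqref{eq:cond2}.

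By \eqref{eq:coproduct},
\[
\psi(t_\nu u_{\gamma_1}\cdots u_{\gamma_k})
=\sum_{I\cup J=\{1,\dots,k\}}\Bigl(\prod_{i\in I\cap J}x_{\gamma_i}\Bigr)\,
t_\nu\prod_{i\in I}u_{\gamma_i}\otimes t_\nu\prod_{i\in J}u_{\gamma_i}.
\]
The class $\cL_i-1$ restricts to $x_{\gamma_i}$. So \eqref{eq:product} holds at every fixed point, and hence holds. This proves the theorem with $K_{\tG}$ in place of $K_G$.

Finally, the kernel of $\tG\to G$ is a finite central subgroup which acts trivially on all our spaces. Its characters grade their $\tG$-equivariant $K$-theory, and the summand of the trivial character is their $G$-equivariant $K$-theory. In particular $K^1_G(\Omega G)=0$. Restriction to the fixed points is injective for $\Omega_\poly G$ and for $M\times Y^k$. So in each case this summand consists of the classes whose restrictions lie in $R(T)\subset S$.

The restrictions of $f\in K_{\tG}(\Omega G)$ are the elements $f(t_\lambda)$. Each $f_k(\nu;\gamma)$ is an integral combination of these, divided by $\prod_ix_{\gamma_i}$. Conversely, each $t_\lambda$ is a product $t_\nu\prod_i(1+x_{\gamma_i}u_{\gamma_i})$. The $x_\alpha$ lie in $R(T)$, and $R(T)$ is the intersection of $S$ with the fraction field of $R(T)$. Hence all $f(t_\lambda)$ lie in $R(T)$ if and only if all $f_k(\nu;\gamma)$ do. The isomorphism therefore restricts to the asserted one for $K_G$.
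\end{proof}

\end{document}
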